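\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{construction}{Construction}

\begin{document}
\title{Large non-overlapping codes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is \emph{non-overlapping} when no non-empty proper prefix of a
codeword is also a suffix of a codeword. Blackburn proved that the
largest such code of length $n$ over $q$ symbols has size within an
absolute constant factor of $q^n/n$, and that it meets an upper bound
of Levenshtein when $n$ divides $q$.

We give a short, self-contained proof of these results. The original
lower bound is proved by contradiction, treating three asymptotic
ranges of $n$ and $q$ separately. We split the alphabet in half and
apply one union bound, which covers all parameters at once and gives an
explicit constant. Levenshtein's bound is proved without generating
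functions.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix integers $n\geq 2$ and $q\geq 2$, and an alphabet $F$ with $q$
symbols. A code $C\subseteq F^n$ is \emph{non-overlapping} if there are
no codewords $u$ and $v$, equal or distinct, such that a non-empty
proper prefix of $u$ is a suffix of $v$. For instance, the ternary code
\[
\{002,012,102,112\}
\]
is non-overlapping. The word $022$ cannot be added to it, as its prefix
$02$ is a suffix of $002$. Let $C(n,q)$ denote the largest size of a
non-overlapping code in $F^n$.

These codes arose in work on synchronisation by
Gilbert~\cite{Gilbert60} and Levenshtein~\cite{Levenshtein64}, and are
also called cross-bifix-free codes~\cite{CheeKiah13}.
Levenshtein~\cite{Levenshtein70} proved that
\begin{equation}
\label{eqn:Lev}
C(n,q)\leq \left(1-\frac1n\right)^{n-1}\frac{q^n}{n}.
\end{equation}
The codes of Gilbert and Levenshtein come within a constant factor of
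this bound for each fixed $q$, but fall far short of it when $q$ is much
larger than $n$. Blackburn~\cite{Blackburn15} introduced a wider class
of codes, and used it to prove his main
theorem~\cite[Theorem~8]{Blackburn15}: there are positive absolute
constants $c_1$ and $c_2$ with
\begin{equation}
\label{eqn:main}
c_1\frac{q^n}{n}\leq C(n,q)\leq c_2\frac{q^n}{n}
\qquad\text{for all } n,q\geq 2.
\end{equation}
He also showed that his class attains~\eqref{eqn:Lev} when $n$
divides~$q$~\cite[Theorem~4]{Blackburn15}. Our aim is to prove these two
results more simply, using codes from the same class.

The only earlier proof of the lower bound in~\eqref{eqn:main} that we
know of is the original one. It supposes that the bound fails along a
sequence of pairs $(n,q)$, and passes to a subsequence on which $q$ is
bounded, or $n$ is bounded, or both tend to infinity. Each case has its
own codes and its own estimates. In the third case, codewords begin
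with a word from a set $S\subseteq I^k$, where $I\subseteq F$, and the
three integers $k$, $|I|$ and $|S|$ are tuned together to control
rounding errors. The proof reaches the constant $1/50$ when $n$ and $q$
are both large, but states no value of $c_1$ that is valid throughout.

Our observation is that neither the cases nor the set $S$ are needed. We
want codewords to begin with a marker whose probability is of order
$1/n$. The classical marker is a run of $k$ zeros. Its probability drops
by a factor of $q$ each time $k$ increases, and so can miss the target
badly. A run of $k$ symbols from \emph{half of the alphabet} has a
probability that drops by a factor of at most $3$, so some $k$ is always
suitable.

Apart from this choice, the ingredients of the lower bound are known.
The codes are the case $S=I^k$ of Blackburn's class. Wang and
Wang~\cite{WangWang22} enumerated this case by generating functions, and
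found its exponential growth rate when $|I|=q/2$ and $k$ is fixed. Our
union bound is the one that Blackburn~\cite[Lemma~3]{Blackburn15}
applies to runs of zeros when $q$ is fixed;
see~\cite{BlackburnEsfahani24} for related elementary estimates for
binary codes.

For the upper bound, \cite{Blackburn15} follows Levenshtein in deriving
a recurrence, forming its generating function and applying Pringsheim's
Theorem. Recent proofs of~\eqref{eqn:Lev} by
Blackburn~\cite{Blackburn26} (stated for $q=2$) and Chee~\cite{Chee26}
avoid Pringsheim's Theorem, but rest on the structure theory of maximal
non-overlapping codes~\cite{FimmelMichel23,StanovnikMoskon24}. We keep
Levenshtein's recurrence, and read the bound off from the ratios of
consecutive terms. This device is borrowed from the oscillation theory
of delay difference equations, where the same constant appears; see
Erbe and Zhang~\cite{ErbeZhang89}.

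Section~\ref{sec:upper} proves the upper bound.
Section~\ref{sec:construction} defines the codes and deals with the case
when $n$ divides $q$. Section~\ref{sec:general} proves~\eqref{eqn:main}
with $c_1=3/64$ and $c_2=1/2$. Section~\ref{sec:constant}, which is not
needed for the rest of the paper, raises $c_1$ to $1/9$. None of our
proofs depends on a cited result.

\section{Upper bounds}
\label{sec:upper}

The existence of $c_2$ is immediate, by the classical argument for
comma-free codes~\cite{GolombGordon58}. If $u$ and $v$ are non-empty
words, a non-overlapping code $C$ cannot contain both $uv$ and $vu$. So
the $n|C|$ cyclic shifts of codewords are all different, and
$|C|\leq q^n/n$. For the value $c_2=1/2$, and for the exact result when
$n$ divides $q$, we need Levenshtein's bound.

\begin{theorem}[Levenshtein~\cite{Levenshtein70}]
\label{thm:upper}
For all integers $n,q\geq 2$,
\[
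C(n,q)\leq \left(1-\frac1n\right)^{n-1}\frac{q^n}{n}.
\]
\end{theorem}
\begin{proof}
Let $C\subseteq F^n$ be non-overlapping. Call a word \emph{$C$-free} if
no $n$ consecutive symbols of it form a codeword, and let $b_i$ count
the $C$-free words of length $i\geq 0$. Constant words are $C$-free, so
$b_i>0$. The ratios $r_i=b_i/b_{i-1}$ lie in $(0,q]$.

Let $i\geq n$, and consider the $qb_{i-1}$ words of length $i$ whose
first $i-1$ symbols form a $C$-free word. They include the $b_i$ words
that are $C$-free. They also include the $|C|b_{i-n}$ further words
$uc$, where $u$ is $C$-free of length $i-n$ and $c\in C$, because an
earlier codeword in $uc$ would have to lie inside $u$ or overlap $c$.
Hence $b_i+|C|b_{i-n}\leq qb_{i-1}$. Dividing by $b_{i-n}$ gives
\[
|C|\leq (q-r_i)\,r_{i-1}r_{i-2}\cdots r_{i-n+1}.
\]
Put $r=\limsup r_i$, and let $i\rightarrow\infty$ along a subsequence on
which $r_i\rightarrow r$. The first factor tends to $q-r$, and each of
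the others has upper limit at most $r$. So
\[
|C|\leq (q-r)r^{n-1}\leq (n-1)^{n-1}(q/n)^n,
\]
where the last step is the arithmetic--geometric mean inequality for
$q-r$ and $n-1$ copies of $r/(n-1)$.
\end{proof}

\section{A construction of non-overlapping codes}
\label{sec:construction}

The following is the case $S=I^k$
of~\cite[Construction~2]{Blackburn15}, and is Construction~I$'$
of~\cite{WangWang22}. Taking $|I|=1$ gives the codes of Gilbert and
Levenshtein.

\begin{construction}
\label{con:runs}
Split $F$ into two disjoint non-empty sets $I$ and $J$, and choose an
integer $k$ with $1\leq k\leq n-1$. A \emph{marker} is a block of $k$
consecutive symbols, all from $I$. The code $C$ consists of the words
$w\in F^n$ for which
\begin{itemize}
\item[(a)] $w_1\cdots w_k$ is a marker, and $w_{k+1},w_n\in J$;
\item[(b)] the (possibly empty) word $w_{k+2}\cdots w_{n-1}$ contains no
marker.
\end{itemize}
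\end{construction}

For instance, when $I=\{0,1\}$, $J=\{2,3\}$, $n=6$ and $k=2$, we obtain
the $192$ words of the forms $IIJIJJ$, $IIJJIJ$ and $IIJJJJ$.

The code $C$ is always non-overlapping. Indeed, the only marker in a
codeword is the one at its start, so a non-empty proper suffix of a
codeword ends in a symbol from $J$ and contains no marker. But a
non-empty prefix of a codeword either ends in a symbol from $I$ or
contains a marker.

\begin{theorem}[Blackburn~\cite{Blackburn15}]
\label{thm:divides}
If $n,q\geq 2$ and $n$ divides $q$, then some code from
Construction~\ref{con:runs} meets the bound of Theorem~\ref{thm:upper},
and so is optimal.
\end{theorem}
\begin{proof}
Take $k=n-1$ and $|J|=q/n$. Then
$|C|=|I|^{n-1}|J|=(1-1/n)^{n-1}q^n/n$.
\end{proof}

\section{Large codes for all parameters}
\label{sec:general}

We now prove the main theorem of~\cite{Blackburn15}, with explicit
constants.

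\begin{theorem}
\label{thm:general}
For all integers $n,q\geq 2$,
\[
\frac{3}{64}\cdot\frac{q^n}{n}\leq C(n,q)\leq\frac12\cdot\frac{q^n}{n}.
\]
Moreover, some code from Construction~\ref{con:runs} satisfies the lower
bound.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:upper} gives the upper bound, as
$(1+\frac{1}{n-1})^{n-1}\geq 2$.

For the lower bound, take $|I|=\lfloor q/2\rfloor$ in
Construction~\ref{con:runs}, so that $p=|I|/q$ lies in $[1/3,1/2]$. Let
$k$ be the least non-negative integer for which $x=(n-1)p^k$ is at most
$3/4$. We have $1\leq k\leq n-1$, because $n-1\geq 1$ and
$(n-1)2^{-(n-1)}\leq 1/2$. The minimality of $k$ gives
$x>3p/4\geq 1/4$, and so $x(1-x)\geq 3/16$.

A uniformly random word in $F^n$ satisfies (a) with probability at least
$p^k(1-p)^2\geq p^k/4$. It violates (b) with probability at most
$(n-1)p^k=x$, since there are at most $n-1$ places for the offending
marker. The two conditions involve disjoint sets of positions, so they
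are independent. Therefore
\[
\frac{|C|}{q^n}\geq\frac{p^k}{4}(1-x)=\frac{x(1-x)}{4(n-1)}
\geq\frac{3}{64(n-1)}.\qedhere
\]
\end{proof}

\section{A better constant}
\label{sec:constant}

The union bound above counts a long run of symbols from $I$ several
times. Counting each run only at its right-hand end improves the
constant.

\begin{theorem}
\label{thm:ninth}
For all integers $n,q\geq 2$, some code from
Construction~\ref{con:runs} has at least $q^n/(9n)$ codewords.
\end{theorem}
\begin{proof}
Choose $I$ and $p$ as in the proof of Theorem~\ref{thm:general}. Let $k$
be the least non-negative integer for which $y=np^k(1-p)$ is at most
$1/(1+p)$. We have $1\leq k\leq n-1$, because $n(1-p)\geq 1$ and
$np^{n-1}(1-p)\leq n2^{-n}\leq 1/2$. The minimality of $k$ gives
$y>p/(1+p)$, and so $y(1-y)\geq p/(1+p)^2$.

Take a uniformly random word that satisfies (a). If it violates (b),
then its last marker starts at some position $i$ with
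$k+2\leq i\leq n-k$, and is followed by a symbol from $J$. For $i$ in
this range, a marker followed by a symbol from $J$ starts at position
$i$ with probability $y/n$ when $i<n-k$, and with probability
$p^k\leq 2y/n$ when $i=n-k$. There are fewer than $n$ values of $i$, so
(b) fails with probability at most $y$. Hence
\[
\frac{|C|}{q^n}\geq p^k(1-p)^2(1-y)=\frac{(1-p)y(1-y)}{n}
\geq\frac{p(1-p)}{(1+p)^2\,n}\geq\frac{1}{9n},
\]
since $9p(1-p)-(1+p)^2=(1-2p)(5p-1)\geq 0$.
\end{proof}

For comparison, Blackburn~\cite[Theorem~1]{Blackburn26} has shown that
$C(n,2)\leq(1/(2e)+o(1))2^n/n$ as $n\rightarrow\infty$. So the best
possible value of $c_1$ in~\eqref{eqn:main} lies between $1/9$ and
$1/(2e)$, and these numbers differ by a factor of less than $5/3$.

\end{document}
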